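# The random sets that compute all K-trivials: domination, density and ergodic averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Martin-Löf random set computes every K-trivial set if and only if it is LR-hard, that is, almost everywhere dominating. We also prove that the Lebesgue density theorem fails at a random set $Z$ for some effectively closed class if and only if the halting problem is K-trivial relative to $Z$. Density randomness and Oberwolfach randomness therefore coincide on the $\Delta^0_2$ sets, and we show that they differ in general. This answers the three questions left open by the solution of the covering problem. Finally, we prove that Birkhoff averages of lower semicomputable integrable functions converge at every Martin-Löf random point, without assuming ergodicity.

## 1. Introduction

Throughout, *random* means Martin-Löf random, $\lambda$ is the uniform measure on $2^\omega$, and $K$ is prefix-free complexity. A set $A$ is *K-trivial* if $K(A{\upharpoonright}n)\le K(n)+O(1)$.

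A *Solovay function* is a computable upper bound for $K$ that is tight infinitely often, both up to additive constants. Bienvenu, Downey, Nies and Merkle [3] showed that these functions characterize both randomness and K-triviality. Here we study how the two classes interact: which random sets compute all the K-trivial sets? The solution of the covering problem [1, 4, 7] tied this question to three properties.

* A *tail test* is a uniformly $\Sigma^0_1$ sequence $(U_n)$ with $\lambda(U_n)\le\sum_{i\ge n}a_i$, for some computable summable sequence of positive rationals $a_i$. It *captures* the members of $\bigcap_nU_n$. A set is *Oberwolfach random* if no tail test captures it. These are the left-c.e. bounded tests of [4]. One can always take $a_i$ to be a constant multiple of $2^{-g(i)}$, for a fixed Solovay function $g$ (Section 7).

* A random set $Z$ is *density random* if $2^n\lambda(P\cap[Z{\upharpoonright}n])\to1$ for every $\Pi^0_1$ class $P\ni Z$. Equivalent conditions include the convergence of all left-c.e. martingales along $Z$, and the Lebesgue differentiation theorem at $Z$ for all lower semicomputable integrable functions; see [17].

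* Write $A\le_{LR}B$ if every $B$-random set is $A$-random. A set $Z$ is *LR-hard* if $\emptyset'\le_{LR}Z$. By Kjos-Hanssen, Miller and Solomon [13], this holds exactly when $Z$ is *almost everywhere dominating*: for almost every $X$, each $X$-computable function is dominated by a $Z$-computable function.

### Previous results

For random $Z$ it was known that

$$
Z\text{ is not LR-hard}\ \Rightarrow\ Z\text{ is Oberwolfach random}\ \Rightarrow\ Z\text{ is density random}\ \Rightarrow\ Z\not\ge_T\emptyset'. \tag{1}
$$

The first two implications are due to Bienvenu, Greenberg, Kučera, Nies and Turetsky [4]. They also proved that a random set computes every K-trivial set exactly when it is not Oberwolfach random. The third implication is due to Bienvenu, Hölzl, Miller and Nies [5]. Day and Miller [7] showed that it does not reverse.

The joint announcement [1] ends with three questions.

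1. Which further implications hold in (1)?
2. Is there an LR-hard Oberwolfach random set?
3. Which effective null classes characterize density randomness? Is it Oberwolfach randomness, and how does it relate to LR-hardness?

Greenberg, Miller and Nies [11, §7] record the second question as still open. Miyabe, Nies and Zhang [17, §2] note that no characterization of density randomness by computational strength is known.

A related gap concerns Birkhoff's theorem. V'yugin [21] proved convergence at random points for computable functions. For lower semicomputable functions, convergence at random points was known for ergodic transformations [2, 9]. Without ergodicity, Franklin and Towsner [10] needed weak 2-randomness, and Miyabe, Nies and Zhang [17, Theorem 6.1] reduced this to Oberwolfach randomness.

### New results

**Theorem A.** *Every LR-hard set is captured by a tail test. Consequently, the following are equivalent for a random set $Z$:*

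1. *$Z$ is LR-hard, that is, almost everywhere dominating;*
2. *$Z$ is not Oberwolfach random;*
3. *$Z$ computes every K-trivial set.*

For density we use tails in the binary tree. A *local test* is a uniformly $\Sigma^0_1$ family $(U_\sigma)_{\sigma\in2^{<\omega}}$ such that

$$
\lambda(U_\sigma)\le\sum_{\rho\succeq\sigma}a_\rho
$$

for some computable family of positive rationals with $\sum_\rho a_\rho<\infty$. It *captures* $Z$ if $Z\in U_{Z\upharpoonright n}$ for all $n$.

**Theorem B.** *The following are equivalent for a random set $Z$:*

1. *$Z$ is not density random;*
2. *$Z\oplus\emptyset'\le_{LR}Z$, that is, $\emptyset'$ is K-trivial relative to $Z$;*
3. *some local test captures $Z$;*
4. *$\limsup_n\,2^n\sum_{\rho\succeq Z\upharpoonright n}2^{-K(\rho)}>0$.*

The main point is condition 2. Condition 4 is an intermediate step, close to the differentiability criterion of Li, Zhang, Zhang and Zhao [15].

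**Theorem C.** *For every set $A$ there is a density random set $Z$ with $A\le_{LR}Z$ and $Z'\equiv_TZ\oplus\emptyset'\le_TA'$. In particular, some density random set $Z\le_T\emptyset''$ is not Oberwolfach random. For sets $Z\le_T\emptyset'$, the two notions coincide.*

Thus the first implication in (1) reverses and the second does not. Together, Theorems A–C answer all three questions.

**Theorem D.** *Let $\mu$ be a computable probability measure on $2^\omega$. Let $T$ be a computable transformation that is defined $\mu$-almost everywhere and preserves $\mu$. Let $f\colon2^\omega\to[0,\infty]$ be lower semicomputable and $\mu$-integrable. Then*

$$
\lim_{n\to\infty}\frac1n\sum_{i<n}f(T^iZ)
$$

*exists and is finite for every $\mu$-random $Z$.*

The randomness hypothesis is optimal. For $\mu=\lambda$, convergence can fail at any given nonrandom point [10].

Theorems A and B rest on one lemma, proved in Section 2. The proof of Theorem D is independent of the others.

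### Standard facts

We abbreviate "lower semicomputable" to *lsc*, and write $\mathbf m^A(n)=2^{-K^A(n)}$. We use the following facts; see [8, 19] for background.

* **Integral tests.** A nonnegative lsc function with finite integral is finite at every random point. This holds for any computable measure. Left-c.e. martingales are bounded along random sets.
* **Coding theorem.** We have $\sum_n\mathbf m^A(n)\le1$. If $w(n)\ge0$ is uniformly left-c.e. in $A$ and summable, then $w=O(\mathbf m^A)$.
* **LR-reducibility** [13]. We have $A\le_{LR}B$ if and only if $\mathbf m^A=O(\mathbf m^B)$.

The two formulations of condition 2 in Theorem B are equivalent by relativizing Nies's theorem that K-triviality is lowness for randomness [18]. We use only the first formulation.

## 2. The threshold lemma

**Lemma 1.** *Let $h_\sigma\colon2^\omega\to[0,\infty]$, for $\sigma\in2^{<\omega}$, be uniformly lsc with $\sum_\sigma\int h_\sigma\,d\lambda<\infty$. There are uniformly $\emptyset'$-computable reals $v_\sigma>0$ such that:*

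* (a) *$\sum_nv_{X\upharpoonright n}\le4$ for every $X\in2^\omega$;*
* (b) *for every $c>0$ there is a local test $(U_\sigma)$ with $\{X:h_\sigma(X)\ge cv_\sigma\}\subseteq U_\sigma$ for all $\sigma$.*

The idea is to treat measure entering $U_\sigma$ as joining a queue. The threshold for entry rises with the length of that queue. When the thresholds along a path become too large, we spend some weight on a string $\rho$ on that path. This one expenditure shortens the queues of all prefixes of $\rho$. A quadratic potential bounds the total expenditure, as in the analysis of queueing networks by Tassiulas and Ephremides [20].

*Proof.* We first construct a local test $(U_\sigma)$ and uniformly $\emptyset'$-computable reals $w_\sigma>0$ such that

$$
\sum_nw_{X\upharpoonright n}\le\tfrac73\ \text{ for all }X,
\qquad
\{h_\sigma>w_\sigma\}\subseteq U_\sigma\ \text{ for all }\sigma. \tag{2}
$$

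The construction will be uniform in an index for $(h_\sigma)$.

Put $\gamma_\sigma=4^{-|\sigma|}$. There is a c.e. set of triples $(\sigma,\tau,r)$, with $r$ rational, such that $h_\sigma(X)>r$ if and only if some triple $(\sigma,\tau,r)$ in the set has $\tau\prec X$. By splitting cylinders, we may assume that $\lambda[\tau]\le\gamma_\sigma^2$ in each triple. Fix a computable schedule that considers at most one triple at each stage, and considers every triple infinitely often.

For each $\sigma$ we maintain a clopen set $U_\sigma$, initially empty, and a rational $q_\sigma\ge0$, initially zero. Write $p_\sigma=q_\sigma/\gamma_\sigma$. Stage $s$ has two steps.

*Admission.* Suppose that the triple $(\sigma,\tau,r)$ is considered and that $r\ge p_\sigma+\gamma_\sigma$. Let $E=[\tau]\setminus U_\sigma$. Add $E$ to $U_\sigma$, and increase $q_\sigma$ by $\lambda(E)$.

*Service.* Take the strings $\rho$ of length $s$ in turn. Let $b_\rho$ be the least $b\ge0$ such that

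$$
\sum_{\sigma\preceq\rho}\frac{(q_\sigma-b)^+}{\gamma_\sigma}\le1,
$$

where $x^+=\max(x,0)$. Replace $q_\sigma$ by $(q_\sigma-b_\rho)^+$ for every $\sigma\preceq\rho$.

The displayed function of $b$ is continuous, nonincreasing, eventually zero, and piecewise linear with rational data. So $b_\rho$ is a rational that we can compute.

**The total service is finite.** Consider the potential

$$
\Psi=\sum_\sigma\frac{q_\sigma^2}{2\gamma_\sigma},
$$

which is a finite sum at every moment. In an admission we have $\lambda(E)\le\gamma_\sigma^2$, so $\Psi$ increases by

$$
\lambda(E)\Big(p_\sigma+\frac{\lambda(E)}{2\gamma_\sigma}\Big)\le r\lambda(E)\le\int_Eh_\sigma\,d\lambda .
$$

The sets $E$ admitted for a fixed $\sigma$ are disjoint. Hence all increases of $\Psi$ together are at most $\sum_\sigma\int h_\sigma\,d\lambda$.

The service for $\rho$ decreases $\Psi$ by

$$
\int_0^{b_\rho}\sum_{\sigma\preceq\rho}\frac{(q_\sigma-b)^+}{\gamma_\sigma}\,db\ \ge\ b_\rho,
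$$

because the integrand exceeds $1$ for $b<b_\rho$. Since $\Psi$ starts at zero and stays nonnegative,

$$
\sum_\rho b_\rho\le\sum_\sigma\int h_\sigma\,d\lambda<\infty .
$$

**The thresholds converge.** The increases of $q_\sigma$ add up to $\lambda(U_\sigma)\le1$. Its decreases therefore also add up to at most $1$, so $q_\sigma$ converges. Denote the limiting values by $q^*_\sigma$ and $p^*_\sigma$. As limits of computable sequences of rationals, they are uniformly $\emptyset'$-computable.

Service never increases any $q_\sigma$. So at the end of stage $s$ we have $\sum_{\sigma\preceq\rho}p_\sigma\le1$ for every $\rho$ of length $s$. It follows that $\sum_np^*_{X\upharpoonright n}\le1$ for every $X$. Set $w_\sigma=p^*_\sigma+\gamma_\sigma$. This gives the first part of (2).

Suppose that $h_\sigma(X)>w_\sigma$. Choose a triple $(\sigma,\tau,r)$ with $\tau\prec X$ and $r>w_\sigma$. At all sufficiently late stages we have $r>p_\sigma+\gamma_\sigma$, and the triple is considered at one of these stages. Thus $X\in U_\sigma$. This gives the second part of (2).

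**The family is a local test.** The value $q_\sigma$ decreases only during the service for a string $\rho\succeq\sigma$, and then by at most $b_\rho$. Also $q^*_\sigma\le\gamma_\sigma$, since $p^*_\sigma\le1$. Therefore

$$
\lambda(U_\sigma)\le\gamma_\sigma+\sum_{\rho\succeq\sigma}b_\rho .
$$

As $\sum_\rho\gamma_\rho=2$, the weights $a_\rho=b_\rho+\gamma_\rho$ witness that $(U_\sigma)$ is a local test.

**Absorbing the constant.** For each $j\ge0$, apply this construction to the family $(2^jh_\sigma)$, obtaining $w^j_\sigma$ and $U^j_\sigma$. Put

$$
v_\sigma=\sum_{j\ge0}\frac{w^j_\sigma}{(j+1)^2}.
$$

These reals are uniformly $\emptyset'$-computable, and (a) holds because $\frac73\cdot\frac{\pi^2}6<4$. Given $c>0$, choose $j$ with $2^jc>(j+1)^2$. If $h_\sigma(X)\ge cv_\sigma$, then $2^jh_\sigma(X)>w^j_\sigma$, so $X\in U^j_\sigma$. This proves (b). ∎

## 3. Proof of Theorem A

Apply Lemma 1 to the family

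$$
h_{0^n}(X)=\mathbf m^X(n),\qquad h_\sigma=0\ \text{ for all other }\sigma .
$$

It is uniformly lsc, and $\sum_\sigma h_\sigma\le1$ everywhere.

The sequence $n\mapsto v_{0^n}$ is $\emptyset'$-computable and summable, so it is $O(\mathbf m^{\emptyset'})$. Let $Z$ be LR-hard. Then $\mathbf m^{\emptyset'}=O(\mathbf m^Z)$, so there is $c>0$ with $h_{0^n}(Z)\ge cv_{0^n}$ for all $n$.

Take the local test $(U_\sigma)$ given by Lemma 1(b), with weights $a_\rho$. Then $Z\in U_{0^n}$ for all $n$, and

$$
\lambda(U_{0^n})\le\sum_{i\ge n}\ \sum_{|\rho|=i}a_\rho .
$$

So $(U_{0^n})_n$ is a tail test that captures $Z$.

This proves $1\Rightarrow2$. The implication $2\Rightarrow1$ and the equivalence $2\Leftrightarrow3$ are the results of [4] quoted in the introduction. ∎

## 4. Proof of Theorem B

Let $Z$ be random.

### $1\Rightarrow2$

This localizes the argument of [5] that failure of density implies LR-hardness.

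There are a $\Sigma^0_1$ class $W$ with $Z\notin W$ and a rational $\varepsilon>0$ such that

$$
\lambda(W\cap[Z{\upharpoonright}n])>\varepsilon2^{-n}\quad\text{for infinitely many }n. \tag{3}
$$

Write $W$ as the union of a computable increasing sequence of clopen sets $W_t$, with $W_0=\emptyset$.

A *computation* is a triple $e=(p,\sigma,\eta)$ with $|\sigma|=|\eta|$, such that the universal prefix-free oracle machine halts on input $p$ with oracle $\sigma\oplus\eta$, and no shorter oracle prefix of even length suffices. Its *weight* is $\operatorname{wt}(e)=2^{-|p|}$. For any sets $X$ and $B$, the computations with $\sigma\prec X$ and $\eta\prec B$ have total weight at most $1$.

Call $e$ *active at $t$* if it halts within $t$ steps and $\eta\prec\emptyset'_t$. Define uniformly $\Sigma^0_1$ classes

$$
E_e=[\sigma]\cap\bigcup_{t\,:\,e\text{ active at }t}(W_{t+1}\setminus W_t),
\qquad
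V_e=\bigcup\big\{[\tau]:\lambda(E_e\cap[\tau])>\varepsilon2^{-|\tau|}\big\}.
$$

Each $X$ belongs to $W_{t+1}\setminus W_t$ for at most one $t$. Applying the weight bound with $B=\emptyset'_t$ gives $\sum_e\operatorname{wt}(e)1_{E_e}(X)\le1$. Summing over the minimal strings $\tau$ in the definition of $V_e$ gives $\lambda(V_e)\le\lambda(E_e)/\varepsilon$.

The lsc function $\sum_e\operatorname{wt}(e)1_{V_e}$ therefore has integral at most $1/\varepsilon$, and so it is finite at $Z$. Hence

$$
w(n)=\sum\{\operatorname{wt}(e):e\text{ outputs }n\text{ and }Z\in V_e\}
$$

is summable. It is uniformly left-c.e. in $Z$, so $w=O(\mathbf m^Z)$.

Now let $e$ be a computation with $\sigma\prec Z$ and $\eta\prec\emptyset'$. It is active at all stages from some stage $s$ on, so $E_e\supseteq[\sigma]\cap(W\setminus W_s)$. Since $W_s$ is clopen and omits $Z$, for large $n$ the cylinder $[Z{\upharpoonright}n]$ lies in $[\sigma]$ and is disjoint from $W_s$. By (3), $Z\in V_e$.

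It follows that $\mathbf m^{Z\oplus\emptyset'}\le w=O(\mathbf m^Z)$. Thus $Z\oplus\emptyset'\le_{LR}Z$.

### $2\Rightarrow3$

Apply Lemma 1 to the family

$$
h_\sigma(X)=1_{[\sigma]}(X)\,\mathbf m^X(|\sigma|).
$$

Again $\sum_\sigma h_\sigma\le1$ everywhere. The sequence $n\mapsto v_{Z\upharpoonright n}$ is computable in $Z\oplus\emptyset'$ and summable. So it is $O(\mathbf m^{Z\oplus\emptyset'})$, and by hypothesis it is $O(\mathbf m^Z)$.

Thus for some $c>0$ we have $h_{Z\upharpoonright n}(Z)\ge cv_{Z\upharpoonright n}$ for all $n$. The local test given by Lemma 1(b) captures $Z$.

### $3\Rightarrow4$

Let $(U_\sigma)$ be a local test that captures $Z$, with weights $a_\rho$. The coding theorem gives $a_\rho=O(2^{-K(\rho)})$. If condition 4 fails, there is therefore an $n_0$ such that

$$
\lambda(U_{Z\upharpoonright n})\le2^{-n-1}\quad\text{for all }n\ge n_0 .
$$

We derive a contradiction by a standard iteration.

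For each $\sigma$, enumerate a prefix-free set $S_\sigma$ of extensions of $\sigma$ generating $U_\sigma\cap[\sigma]$. Stop this enumeration permanently just before its measure would exceed $2^{-|\sigma|-1}$. If $\sigma\prec Z$ and $|\sigma|\ge n_0$, the enumeration is never stopped, so $S_\sigma$ contains a prefix of $Z$.

Put $G_0=\{Z{\upharpoonright}n_0\}$ and $G_{k+1}=\bigcup_{\sigma\in G_k}S_\sigma$. These sets are uniformly c.e., and $\sum_{\sigma\in G_k}2^{-|\sigma|}\le2^{-k}$. Each of them contains a prefix of $Z$. This contradicts the randomness of $Z$.

### $4\Rightarrow1$

Consider the finite measure

$$
\nu=\sum_\rho2^{-K(\rho)}\delta_{\rho0^\omega},
$$

where $\delta_X$ is the unit mass at $X$. Then $M(\sigma)=2^{|\sigma|}\nu[\sigma]$ is a left-c.e. martingale. Choose an integer $L$ that bounds $M$ along $Z$. The class

$$
P=\{X:\forall n\ M(X{\upharpoonright}n)\le L\}
$$

is $\Pi^0_1$ and contains $Z$. It contains no atom of $\nu$, so $\nu(P)=0$.

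Let $\sigma\prec Z$. The set $[\sigma]\setminus P$ is the disjoint union of the cylinders $[\tau]$, where $\tau$ ranges over the minimal extensions of $\sigma$ with $M(\tau)>L$. The predecessor of such a $\tau$ has value at most $L$, so $M(\tau)\le2L$. Consequently

$$
\sum_{\rho\succeq\sigma}2^{-K(\rho)}\le\nu[\sigma]=\nu([\sigma]\setminus P)\le2L\,\lambda([\sigma]\setminus P).
$$

By condition 4, $P$ does not have density one at $Z$. ∎

## 5. Proof of Theorem C

Theorem B gives a convenient sufficient condition for density randomness.

**Corollary 2.** *If $Z$ is random and $Z'\equiv_TZ\oplus\emptyset'$, then $Z$ is density random.*

*Proof.* The jump $Z'$ computes a $Z$-random set, and that set is not $Z'$-random. Hence $Z\oplus\emptyset'\not\le_{LR}Z$. ∎

We build such a set by combining Kučera's coding method [14] with jump forcing in the style of Jockusch and Soare [12].

Fix $d$ such that the $\Pi^0_1$ class $R=\{X:\forall n\ K(X{\upharpoonright}n)\ge n-d\}$ is nonempty. Its members are random. We use Kučera's observation that, from an index $e$ of a $\Pi^0_1$ class $Q\subseteq R$, one can compute $k$ such that

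$$
Q\ne\emptyset\ \Rightarrow\ \lambda(Q)\ge2^{-k}. \tag{4}
$$

Indeed, if $\lambda(Q)<2^{-k}$, then from $e$ and $k$ we can find $n\ge k$ and a set of at most $2^{n-k}$ strings of length $n$ covering $Q$. These strings have complexity at most $n-k+O(\log(e+k+2))$. For a large enough $k$, computable from $e$, this is less than $n-d$, so $Q$ is empty.

**Lemma 3.** *Given $\sigma$ and an index of a $\Pi^0_1$ class $Q\subseteq R\cap[\sigma]$, one can uniformly enumerate pairwise disjoint cylinders $[\tau]\subsetneq[\sigma]$, each with a label in $\mathbb N$, with the following property. If $Q\ne\emptyset$, then every label occurs on some cylinder that meets $Q$.*

*Proof.* Take $k$ as in (4). Write $Q$ as the intersection of a computable decreasing sequence of clopen sets $Q_t\subseteq[\sigma]$.

At stage $t$, stop permanently if $\lambda(Q_t)<2^{-k}$. Otherwise take the labels $\ell\le t$ in turn. If no set previously assigned to $\ell$ meets $Q_t$, assign to $\ell$ a clopen subset of $Q_t$ of measure $2^{-k-\ell-1}$, disjoint from all sets assigned so far.

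There is room to do this. For each other label, at most one of its sets meets $Q_t$. These sets have total measure at most $2^{-k}-2^{-k-\ell-1}$.

Suppose that $Q\ne\emptyset$, so that the process never stops. The sets assigned to $\ell$ are disjoint and have the same positive measure, so there are finitely many. The last one meets every $Q_t$, and by compactness it meets $Q$. To finish, split each assigned set into finitely many disjoint proper subcylinders of $[\sigma]$, keeping its label. ∎

**A tree of conditions.** We enumerate a tree whose nodes carry pairs $(\sigma,Q)$, where $Q\subseteq R\cap[\sigma]$ is a $\Pi^0_1$ class given by an index. The root, at level $0$, carries the empty string and $R$.

Let $J_j=\{X:j\in X'\}$, a $\Sigma^0_1$ class. For a node $(\sigma,Q)$ at level $j$, put

$$
Q^0=Q\setminus J_j,\qquad Q^1=Q.
$$

Apply Lemma 3 separately to $Q^0$ and $Q^1$. Each cylinder $[\tau]$ enumerated for $Q^i$ gives a child $(\tau,Q^i\cap[\tau])$ of *type* $i$, with the label of $[\tau]$.

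The children of a given node that have the same type have disjoint cylinders. So every $X$ lies in the cylinders of at most $2^j$ nodes at level $j$. Let $\Lambda_j^X$ be the set of labels of the nodes at level $j+1$ whose cylinders contain $X$. These sets are uniformly c.e. in $X$, and

$$
|\Lambda_j^X|\le2^{j+1}. \tag{5}
$$

**The information to be coded.** Using $A'$, compute $0=n_0<n_1<\cdots$ such that $\sum_{n\ge n_j}\mathbf m^A(n)\le4^{-j}$. Let $\ell_j$ be the canonical code of the finite set

$$
\{(n,K^A(n)):n_j\le n<n_{j+1}\}.
$$

The sequence $(\ell_j)$ is computable in $A'$.

**The set $Z$.** Starting at the root, we choose a path of nodes $(\sigma_j,P_j)$ with $P_j\ne\emptyset$. Put $i_j=0$ if $P_j\setminus J_j\ne\emptyset$, and $i_j=1$ otherwise. By Lemma 3, there is a child of type $i_j$ with label $\ell_j$ whose class is nonempty. Choose the first such child. The oracle $A'$ can make all these choices.

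Let $Z=\bigcup_j\sigma_j$. By compactness, $Z\in\bigcap_jP_j$. So $Z$ is random and $Z\le_TA'$.

If $i_j=0$, then $P_{j+1}$ is disjoint from $J_j$. If $i_j=1$, then $P_j\subseteq J_j$. Hence $Z'(j)=i_j$.

Moreover, $Z\oplus\emptyset'$ recovers the path. Given the node at level $j$, the oracle $\emptyset'$ computes $i_j$. The next node is the unique child of type $i_j$ whose cylinder contains $Z$. Thus $Z'\equiv_TZ\oplus\emptyset'$, and $Z$ is density random by Corollary 2.

**Verification that $A\le_{LR}Z$.** Give a finite set $F$ of pairs the weight $\sum_{(n,k)\in F}2^{-k}$. With oracle $Z$, enumerate for each $j$ the sets $F$ that have a code in $\Lambda_j^Z$ and weight at most $4^{-j}$. For each pair $(n,k)$ in each such set, add $2^{-k}$ to $w(n)$, which starts at zero.

The function $w$ is left-c.e. in $Z$. By (5),

$$
\sum_nw(n)\le\sum_j2^{j+1}4^{-j}=4 .
$$

Since $\ell_j\in\Lambda_j^Z$ for every $j$, we have $\mathbf m^A\le w=O(\mathbf m^Z)$. So $A\le_{LR}Z$.

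For $A=\emptyset'$, Theorem A shows that $Z$ is not Oberwolfach random. Finally, if $Y\le_T\emptyset'$ is random, then $Y\oplus\emptyset'\equiv_T\emptyset'$. By Theorems A and B, such a $Y$ is density random exactly when it is Oberwolfach random. ∎

## 6. Proof of Theorem D

Write $f=\sup_sf_s$, where $0=f_0\le f_1\le\cdots$ are uniformly computable rational-valued functions, each depending on finitely many bits. Put $d_0=0$ and $d_s=f_s-f_{s-1}$ for $s\ge1$.

We work on the class of points at which all iterates of $T$ are defined. It is a $\Pi^0_2$ class of full measure, so it contains every $\mu$-random point. The counting functions below count configurations that can be verified by finite computations. On this class they therefore agree with lsc functions, and they can serve as integral tests.

Fix a $\mu$-random $Z$. The maximal ergodic inequality gives

$$
\mu\Big\{x:\sup_n\frac1n\sum_{i<n}f(T^ix)>k\Big\}\le\frac1k\int f\,d\mu .
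$$

These sets yield a Martin-Löf test, so the averages at $Z$ are bounded.

We compare the ergodic sums of $f$ with the computable *diagonal sums*

$$
S_n(x)=\sum_{i<n}f_i(T^ix).
$$

It suffices to show that the difference at $Z$ is $o(n)$ and that $S_n(Z)/n$ converges.

### Step 1. The difference is $o(n)$

Fix a rational $\varepsilon>0$. Call a pair $(n,t)$ with $1\le n<t$ *heavy for $x$* if

$$
\sum_{i<2n}(f_t-f_n)(T^ix)>\varepsilon n .
$$

Let $H_M(x)$ be the largest $r$ for which there is a chain

$$
n_1<t_1\le n_2<t_2\le\dots\le n_r<t_r\le M
$$

in which every pair $(n_j,t_j)$ is heavy for $x$. We claim that

$$
\int H_M\,d\mu\le\frac4\varepsilon\int f\,d\mu . \tag{6}
$$

Fix $x$ and a positive integer $L$. Give each point $(i,s)\in\mathbb N^2$ the mass $d_s(T^ix)$. For each $k<L$ and each pair $(n,t)$ with $t\le M$ that is heavy for $T^kx$, form the rectangle

$$
B(k,n,t)=[k,k+2n)\times(n,t].
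$$

Its mass exceeds $\varepsilon n$. Go through these finitely many rectangles in nonincreasing order of $n$. Select each one that is disjoint from those already selected.

Every rectangle $B(k,n,t)$ meets a selected rectangle $B(k',n',t')$ with $n'\ge n$. This implies

$$
|k-k'|<2n'\qquad\text{and}\qquad n\le n'<t .
$$

In a chain for $T^kx$, the intervals $[n_j,t_j)$ are disjoint. So different pairs in the chain give different selected rectangles. Therefore $H_M(T^kx)$ is at most the number of selected rectangles with $|k-k'|<2n'$.

Sum over $k$. Since the selected rectangles are disjoint,

$$
\sum_{k<L}H_M(T^kx)\le\sum_{\text{selected}}4n'\le\frac4\varepsilon\sum_{i<L+2M}f(T^ix).
$$

Integrating, dividing by $L$ and letting $L\to\infty$ proves (6).

By monotone convergence, $\sup_MH_M$ is an integral test, so it is finite at $Z$. Suppose that $\sum_{i<2n}(f-f_n)(T^iZ)>\varepsilon n$ for infinitely many $n$. Each such $n$ begins a heavy pair, so there would be arbitrarily long chains for $Z$, a contradiction. Since $\varepsilon$ was arbitrary,

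$$
\sum_{n\le i<2n}(f-f_i)(T^iZ)\le\sum_{i<2n}(f-f_n)(T^iZ)=o(n).
$$

All terms are finite, because the averages at $Z$ are bounded. Summing over dyadic blocks gives

$$
\sum_{i<n}f(T^iZ)-S_n(Z)=o(n). \tag{7}
$$

### Step 2. The diagonal averages converge

We adapt Bishop's upcrossing argument [6], which V'yugin [21] used for computable functions. The diagonal sums introduce an error under the shift, and the point is that this error is monotone and integrable.

Put $D_n(x)=\sum_{i<n}d_i(T^ix)$ and $D=\sup_nD_n$. Then $D_n$ is nondecreasing in $n$, and

$$
S_{n-1}(Tx)=S_n(x)-D_n(x)\quad(n\ge1),\qquad\int D\,d\mu=\int f\,d\mu . \tag{8}
$$

Fix rationals $0<a<b$. Let $N_M(x)$ be the largest $N$ for which there are

$$
1\le s_1<t_1<\dots<s_N<t_N\le M
$$

with $S_{s_i}(x)<as_i$ and $S_{t_i}(x)>bt_i$ for all $i$. We claim that

$$
(b-a)\int N_M\,d\mu\le\int f\,d\mu . \tag{9}
$$

For a sequence of integers $0\le u_1\le v_1\le\dots\le u_r\le v_r\le M$, possibly empty, define its *value at $x$* to be

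$$
\sum_{j=1}^r\big[(S_{v_j}(x)-bv_j)-(S_{u_j}(x)-au_j)\big].
$$

Deleting two equal adjacent entries does not lower the value, since $b>a$. So there is a maximum value $\Phi(x)$, and it is attained by a strictly increasing sequence. The function $\Phi$ is bounded and measurable.

Fix $x$ and a strictly increasing maximizing sequence with $r$ pairs. We first show that $r\ge N_M(x)$. Take $s_i,t_i$ witnessing $N_M(x)$.

* Each real open interval $(s_i,t_i)$ meets some $[u_j,v_j]$. Otherwise we could insert the pair $s_i,t_i$ and increase the value.
* No $[u_j,v_j]$ meets two of these intervals. Otherwise it would contain some $[t_i,s_{i+1}]$. Replacing the pair $u_j,v_j$ by the two pairs $u_j,t_i$ and $s_{i+1},v_j$ would increase the value.

Hence $r\ge N_M(x)$.

Now replace each entry $n$ of the maximizing sequence by $\max(n-1,0)$, and evaluate the new sequence at $Tx$. By (8), the $j$th summand changes by

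$$
b-a-\big(D_{v_j}(x)-D_{u_j}(x)\big)
$$

if $u_j\ge1$. If $u_j=0$, the change exceeds this expression by $a$. The differences $D_{v_j}(x)-D_{u_j}(x)$ add up to at most $D(x)$. Therefore

$$
\Phi(Tx)\ge\Phi(x)+(b-a)N_M(x)-D(x).
$$

Integrating, and using (8) and the invariance of $\mu$, proves (9).

So $\sup_MN_M$ is an integral test, and it is finite at $Z$. This holds for all rationals $0<a<b$. Hence the bounded nonnegative sequence $S_n(Z)/n$ converges. Together with (7), this proves the theorem. ∎

## 7. Consequences

**Corollary 4.** *A set is K-trivial if and only if every almost everywhere dominating random set computes it.*

*Proof.* The forward direction is Theorem A. If $A$ is not K-trivial, Day and Miller [7] provide a random set that computes every K-trivial set but does not compute $A$. By Theorem A, that set is almost everywhere dominating. ∎

**Corollary 5.** *Among random sets, density randomness depends only on the Turing degree, and Oberwolfach randomness is closed downward under $\le_{LR}$. If $X$ is Oberwolfach random and $K(X{\upharpoonright}n)\le K(Y{\upharpoonright}n)+O(1)$, then $Y$ is Oberwolfach random.*

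*Proof.* The first sentence follows from Theorems B and A. Under the hypothesis of the second, $Y$ is random and $Y\le_{LR}X$, by Miller and Yu [16]. ∎

Finally, we add a characterization of Solovay functions to those in [3]. Let $g\colon\mathbb N\to\mathbb N$ be computable with $\sum_i2^{-g(i)}<\infty$. A *$g$-test* is a uniformly $\Sigma^0_1$ sequence $(U_n)$ such that $\lambda(U_n)\le C\sum_{i\ge n}2^{-g(i)}$ for some integer $C$.

**Corollary 6.** *If $g$ is a Solovay function, the random sets captured by $g$-tests are exactly the almost everywhere dominating ones. If $g$ is not a Solovay function, no $g$-test captures a random set.*

*Proof.* Every $g$-test is a tail test. Suppose that $g$ is a Solovay function, and let $(a_n)$ be a computable summable sequence of positive rationals. The proof of [3, Lemma 4.5] gives disjoint finite intervals $I_n$ with $\min I_n>n$ and $a_n=O\big(\sum_{i\in I_n}2^{-g(i)}\big)$. Hence every tail test is a $g$-test, and Theorem A applies.

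If $g$ is not a Solovay function, then $\alpha=\sum_i2^{-g(i)}$ is not random [3, Theorem 2.2]. Take a Martin-Löf test for $\alpha$ whose $k$th level is a c.e. list of rational open intervals of total length at most $2^{-k}$. Let $(U_n)$ be a $g$-test with constant $C$.

For each interval $I$ at level $k$, search for an $n$ with $\sum_{i<n}2^{-g(i)}\in I$. If one is found, enumerate $U_n$ into a class $V_k$ for as long as the part of $U_n$ enumerated has measure at most $C|I|$. Then $\lambda(V_k)\le C2^{-k}$.

When $\alpha\in I$, the search succeeds and $\sum_{i\ge n}2^{-g(i)}<|I|$, so all of $U_n$ is enumerated. Thus $\bigcap_nU_n\subseteq\bigcap_kV_k$, which contains no random set. ∎
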